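\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Bounded t-Structures on Perfect Modules]{Bounded t-Structures on Perfect Modules and the Radical Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

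\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\begin{abstract}
We prove that the perfect derived category of an artinian ring admits a bounded $t$-structure if and only if the ring has finite global dimension. For Artin algebras this was known under a finiteness assumption on the finitistic dimension, which can fail. The proof truncates the radical filtration of the diagonal bimodule, and it extends to connective differential graded algebras which are finite over a noetherian ring. As an application, we prove the Antieau--Gepner--Heller conjecture for coherent algebras over noetherian schemes of any dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A right noetherian ring $A$ has a bounded derived category $\D^b(A)$ of finitely generated modules, which contains the category $\D^{\perf}(A)$ of perfect complexes. The standard $t$-structure on $\D^b(A)$ restricts to $\D^{\perf}(A)$ exactly when $A$ is regular, meaning that every finitely generated module has finite projective dimension. However a triangulated category can carry many $t$-structures. One can therefore ask whether a singular ring might have some other bounded $t$-structure on its perfect complexes.

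The question first arose in algebraic geometry. Antieau, Gepner and Heller conjectured in \cite{AGH19} that the perfect complexes on a finite dimensional noetherian scheme admit a bounded $t$-structure only if the scheme is regular. Smith proved the affine case in \cite{Smi22}. Neeman proved the whole conjecture, together with a version with supports, in \cite{Nee24}. Variants for algebraic stacks appear in \cite{DLMP25}.

The noncommutative case was taken up by Biswas, Chen, Manali Rahul, Parker and Zheng in \cite{BCMPZ24}, where the role of the Krull dimension is played by a finitistic dimension. They show that if $A$ is an Artin algebra and $A^{op}$ has finite finitistic dimension, then a bounded $t$-structure on $\D^{\perf}(A)$ forces $A$ to have finite global dimension. Whether the assumption can be dropped is recorded as an open problem in \cite{Bis}. The finitistic dimension conjecture would have made it automatic, but that conjecture was disproved in \cite{OAI26}. If $\Lambda$ is a counterexample, then the assumption fails on both sides for $\Lambda \otimes_k \Lambda^{op}$. Our first result solves the problem.

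\begin{theorem} \label{introartin}
Let $A$ be a right artinian ring, for example a finite dimensional algebra. Then $\D^{\perf}(A)$ admits a bounded $t$-structure if and only if $A$ has finite global dimension.
\end{theorem}

Our starting point is an idea of Goodbody. In Lemma 3.2 of \cite{Goo24}, building on \cite{Orl20}, he filters a finite dimensional differential graded algebra (DGA) by the powers of its radical \emph{as a bimodule}. From this he deduces that passing to the semisimple quotient reflects vanishing, finiteness and perfection. We will truncate this filtration.

To see how, let $A$ be a finite dimensional algebra over an algebraically closed field $k$. The bimodule $A$ is built from bimodules $S' \otimes_k S$, where $S'$ is a simple left module and $S$ is a simple right module. A bounded $t$-structure on $\D^{\perf}(A)$ gives maps $S \to Y$, with $Y$ perfect, whose fibres lie arbitrarily far down in that $t$-structure. The right module $A$ is bounded, so it receives no maps from these fibres. It follows that the bimodule $A$ is also built from finitely many of the $S' \otimes_k Y$. After tensoring, every module is built from sums of shifts of finitely many $Y$, in a number of steps that does not depend on the module. So the left action supplies the uniform bound which previously came from the finitistic dimension.

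The method applies to other algebras, and to every category lying between the perfect and the bounded derived category.

\begin{theorem} \label{introinter}
Let $A$ be either a right artinian ring, or a connective DGA over a commutative noetherian ring $R$ such that $H^\ast(A)$ is a finitely generated $R$-module. If a triangulated subcategory
\[
\D^{\perf}(A) \subseteq \X \subseteq \D^b(A)
\]
admits a bounded $t$-structure, then $\X = \D^b(A)$.
\end{theorem}

This covers all Noether algebras, and all proper connective DGAs over any field. As an application we return to schemes.

\begin{theorem} \label{introscheme}
Let $X$ be a noetherian scheme, $\mathcal{A}$ a coherent $\mathcal{O}_X$-algebra and $Z \subseteq X$ a closed subset. The category of perfect complexes of $\mathcal{A}$-modules supported on $Z$ admits a bounded $t$-structure if and only if $\mathcal{A}_x$ has finite global dimension for every $x \in Z$.
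\end{theorem}

Neeman's theorem is the case where $\mathcal{A} = \mathcal{O}_X$ and $X$ is finite dimensional. We do not use it, so we also obtain a new proof. All three results follow from Theorem \ref{main}, which concerns functors that factor through a category with a bounded $t$-structure. Examples \ref{coconnective} and \ref{coherent} show that the conclusion fails for non-connective DGAs and for coherent rings. We do not know whether it holds for every noetherian ring.

\section{Preliminaries on Connective Algebras and t-Structures} \label{prelims}

We grade cohomologically and write $\Sigma$ for the shift. All tensor products are derived. Subcategories are full and closed under isomorphism, and $\thick(-)$ denotes the thick closure. A $t$-structure on a triangulated category $\mathcal{T}$ is written $(\mathcal{T}^{\leq 0},\mathcal{T}^{\geq 0})$. An object is bounded below if it lies in some $\mathcal{T}^{\geq -n}$. The $t$-structure is bounded if every object lies in some $\mathcal{T}^{\geq -n} \cap \mathcal{T}^{\leq n}$.

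We will need bimodules over rings which contain no field, and so we use stable $\infty$-categories as in \cite{Lur17}. A $t$-structure on a stable $\infty$-category is by definition one on its homotopy category, so this places no restriction on the $t$-structures considered.

By a connective algebra we mean a connective $\mathbb{E}_1$-ring $A$, and we set $H^i(A) = \pi_{-i}(A)$. Ordinary rings and DGAs concentrated in non-positive degrees are examples, with their usual derived categories. We write $\D(A)$ for the derived category of right $A$-modules, and $\D^{\perf}(A) = \thick(A)$.

\begin{defn} Let $A$ be a connective algebra.
\begin{enumerate}[label = (\roman*)]
\item $A$ is noetherian if $H^0(A)$ is right noetherian and the total cohomology $H^\ast(A)$ is a finitely generated right $H^0(A)$-module.
\item $A$ is artinian if it is noetherian and $H^0(A)$ is right artinian.
\item $A$ is a Noether DGA over a commutative noetherian ring $R$ if it is a DGA over $R$, concentrated in non-positive degrees, and $H^\ast(A)$ is a finitely generated $R$-module.
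\end{enumerate}
For noetherian $A$, let $\D^b(A) \subseteq \D(A)$ consist of the modules whose total cohomology is finitely generated over $H^0(A)$.
\end{defn}

Noether DGAs are noetherian. If $A$ is noetherian then $\D^{\perf}(A) \subseteq \D^b(A)$, and the standard $t$-structure on $\D(A)$ restricts to a bounded $t$-structure on $\D^b(A)$.

\begin{lemma} \label{cells}
Let $A$ be noetherian, $M \in \D^b(A)$ and $n \in \mathbb{Z}$. There is a map $P \to M$ with $P$ perfect whose cone lies in $\D(A)^{\leq -n}$.
\end{lemma}

\begin{proof}
Suppose we have a map $P \to M$ with $P$ perfect and cone $C \in \D(A)^{\leq t}$. For large $t$ we can take $P = 0$. Since $C \in \D^b(A)$, there is a map $\Sigma^{-t}A^r \to C$ which is surjective on $H^t$. Its cone $C'$ lies in $\D(A)^{\leq t-1}$, and the fibre of $M \to C'$ is an extension of $\Sigma^{-t}A^r$ by $P$. Now repeat.
\end{proof}

We will use two known facts about $t$-structures.

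\begin{prop}[\cite{LC07}] \label{karoubi}
A triangulated category with a bounded $t$-structure is idempotent complete.
\end{prop}

\begin{prop}[Proposition 1.4.4.11 \cite{Lur17}] \label{generated}
Let $\mathcal{U}$ be a set of objects in a presentable stable $\infty$-category $\D$. There is a $t$-structure on $\D$ such that $\D^{\leq 0}$ is the closure of $\mathcal{U}$ under colimits and extensions.
\end{prop}

We say that this $t$-structure is generated by $\mathcal{U}$. An object $W$ lies in $\D^{\geq 1}$ if and only if $\Hom(\Sigma^i U,W) = 0$ for all $U \in \mathcal{U}$ and $i \geq 0$. The standard $t$-structure on $\D(A)$ is generated by $A$.

If $\C$ is a small stable $\infty$-category with a $t$-structure, we give $\D = \Ind(\C)$ the $t$-structure generated by $\C^{\leq 0}$. Then $\C^{\leq 0} \subseteq \D^{\leq 0}$ and $\C^{\geq 1} \subseteq \D^{\geq 1}$. So the truncations of an object of $\C$ are the same in $\C$ and in $\D$.

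For a presentable stable $\infty$-category $\D$ and a connective algebra $A$, let $\Mod_A(\D)$ denote the presentable stable $\infty$-category of left $A$-module objects in $\D$. Equivalently these are the colimit preserving functors $\D(A) \to \D$, and we write $M \otimes_A N$ for the value of $N$ at $M$. The underlying object of $N$ is $\lvert N \rvert = A \otimes_A N$. In particular $\Mod_A(\D(A))$ is the derived category of $A$-bimodules. The following properties can be found in Sections 4.2, 4.4 and 4.8 of \cite{Lur17}.
\begin{enumerate}[label = (M\arabic*)]
\item The functor $\lvert - \rvert$ is conservative and preserves colimits. Its left adjoint $U \mapsto A \otimes U$ tensors with the underlying spectrum of $A$.
\item A map $A \to B$ induces a restriction functor $\Mod_B(\D) \to \Mod_A(\D)$ which does not change underlying objects. We omit it from the notation. For $N \in \Mod_B(\D)$ we have $M \otimes_A N \simeq (M \otimes_A B) \otimes_B N$.
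\item A colimit preserving functor $F \colon \D \to \D'$ induces an exact functor $\Mod_A(\D) \to \Mod_A(\D')$. It commutes with restriction, and $M \otimes_A FN \simeq F(M \otimes_A N)$.
\end{enumerate}

The next lemma says that truncating an object does not destroy an action of a connective algebra on it. We prove it in Appendix \ref{appendix}.

\begin{lemma} \label{modt}
Suppose $\D$ has a $t$-structure generated by a set of objects, and let $A$ be a connective algebra. There is a $t$-structure on $\Mod_A(\D)$ for which $N$ lies in degrees $\leq 0$, respectively $\geq 0$, if and only if $\lvert N \rvert$ does. In particular $\lvert - \rvert$ and the restriction functors commute with truncation.
\end{lemma}

Finally we isolate an argument which will be used twice. Arguments of this kind are familiar from the theory of strong generators, see \cite{BV03} and \cite{Nee21}.

\begin{defn}
Let $\mathcal{T}$ be a triangulated category with a $t$-structure, and let $\mathcal{S}$ be a thick subcategory consisting of bounded below objects. An object $N$ is $\mathcal{S}$-approximable if for every $m$ there is a triangle
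\[
Z \longrightarrow N \longrightarrow Y \longrightarrow
\]
with $Y \in \mathcal{S}$ and $Z \in \mathcal{T}^{\leq -m}$.
\end{defn}

\begin{lemma} \label{approx}
Suppose $K \in \mathcal{T}$ is bounded below and lies in the thick closure of the $\mathcal{S}$-approximable objects. Then $K \in \mathcal{S}$.
\end{lemma}

\begin{proof}
The $\mathcal{S}$-approximable objects are closed under shifts, and we claim they are closed under cones. Let $u \colon N_1 \to N_2$ be a map between two of them and fix $m$. Choose a triangle $Z_2 \to N_2 \to Y_2$ with $Y_2 \in \mathcal{S}$ and $Z_2 \in \mathcal{T}^{\leq -m}$. As $Y_2$ is bounded below, there is an $m' \geq m$ with $Y_2 \in \mathcal{T}^{\geq 1-m'}$. Choose a triangle $Z_1 \to N_1 \to Y_1$ with $Y_1 \in \mathcal{S}$ and $Z_1 \in \mathcal{T}^{\leq -m'}$. Then $\Hom(Z_1,Y_2) = 0$, so $u$ fits into a commutative square with some $v \colon Y_1 \to Y_2$. By the $3 \times 3$ lemma there is a map from the cone of $u$ to the cone of $v$ whose fibre is an extension of $\Sigma Z_1$ by $Z_2$. This fibre lies in $\mathcal{T}^{\leq -m}$, which proves the claim.

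So the $\mathcal{S}$-approximable objects form a triangulated subcategory, and $K$ is a summand of one of them, say $N$. Choose $m$ with $K \in \mathcal{T}^{\geq 1-m}$, and a triangle $Z \to N \to Y$ as in the definition. Since $\Hom(Z,K) = 0$, the projection $N \to K$ factors through $Y$. Hence $K$ is a summand of $Y$.
\end{proof}

\section{Truncating the Radical Filtration} \label{truncating}

In this section $A$ is a noetherian connective algebra. We begin with the bimodules that have a finite radical filtration.

\begin{defn}
An $A$-bimodule $K$ is artinian if $\lvert K \rvert \in \D^b(A)$ and $I \cdot H^\ast(K) = 0$ for some two-sided ideal $I \subseteq H^0(A)$ such that $H^0(A)/I$ is right artinian.
\end{defn}

\begin{ex} \label{diagonal}
If $A$ is artinian then the diagonal bimodule $A$ is artinian.
\end{ex}

\begin{ex} \label{koszul}
Let $A$ be a Noether DGA over $R$ and let $\fm = (z_1,\dots,z_n)$ be a maximal ideal of $R$. Consider the Koszul bimodule
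\[
K_{\fm} \coloneqq A \otimes_R \Kos(z_1,\dots,z_n).
\]
It is perfect as a right module. Each $z_i$ acts null-homotopically on the Koszul complex, so $\fm$ annihilates $H^\ast(K_\fm)$. Since $H^0(A)/\fm H^0(A)$ is finite dimensional over $R/\fm$, the bimodule $K_\fm$ is artinian. If $M$ is an $H^0(A)$-module annihilated by $\fm$, then the differential of $M \otimes_R \Kos(z_1,\dots,z_n)$ vanishes. So
\begin{equation} \label{split}
M \otimes_A K_\fm \simeq \bigoplus_{i=0}^n \Sigma^i M^{\binom{n}{i}}.
\end{equation}
\end{ex}

The following is the form of Goodbody's bimodule filtration that we need. We only require the left action on the factors to be semisimple, and for this reason no separability assumption appears.

\begin{lemma}[The Radical Filtration] \label{radfilt}
Let $K$ be an artinian bimodule. There is a semisimple quotient $B$ of $H^0(A)$ and an object $N \in \Mod_B(\D(A))$ with $\lvert N \rvert \in \D^b(A)$ such that
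\[
K \in \thick(N) \subseteq \Mod_A(\D(A)).
\]
\end{lemma}

\begin{proof}
Let $J \subseteq H^0(A)$ be the preimage of the Jacobson radical of $H^0(A)/I$. Then $B \coloneqq H^0(A)/J$ is semisimple and some power of $J$ lies in $I$. The category $\Mod_A(\D(A))$ is the category of modules over a connective algebra, and its heart consists of the ordinary $H^0(A)$-bimodules. As $K$ is bounded, it is a finite extension of shifts of the bimodules $H = H^i(K)$. Each of these has a finite filtration
\[
H \supseteq JH \supseteq J^2H \supseteq \dots \supseteq 0.
\]
The factors are $B$-$H^0(A)$-bimodules which are finitely generated on the right. Take $N$ to be the sum of all of these factors.
\end{proof}

For the rest of the section we fix the following data.

\begin{ass} \label{setup}
Let $\C$ be a small stable $\infty$-category with a bounded $t$-structure, and let
\[
\D^{\perf}(A) \xrightarrow{\ f \ } \C \xrightarrow{\ g \ } \D^b(A)
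\]
be exact functors. Set $\D = \Ind(\C)$, and let $F \colon \D(A) \to \D$ and $G \colon \D \to \D(A)$ be the colimit preserving extensions of $f$ and $g$. Let $T$ be the bimodule such that $GF \simeq - \otimes_A T$. Finally set
\[
\mathcal{G} \coloneqq \thick(g(\C)) \subseteq \D^b(A).
\]
\end{ass}

The main case to keep in mind is $\C = \D^{\perf}(A)$ with some unknown $t$-structure, where $T = A$ and $\mathcal{G} = \D^{\perf}(A)$. In that case the next lemma is a form of the lifting of $t$-structures used in \cite{Nee24} and \cite{BCMPZ24}.

\begin{lemma} \label{truncompact}
If $M \in \D^b(A)$ then $\tau^{\geq -m} FM \in \C$ for every $m$.
\end{lemma}

\begin{proof}
Choose $a$ with $f(A) \in \C^{\leq a}$. The preimage of $\D^{\leq a}$ under $F$ contains $A$ and is closed under colimits and extensions. So $F(\D(A)^{\leq 0}) \subseteq \D^{\leq a}$. By Lemma \ref{cells} there is a map $P \to M$ with $P$ perfect and cone in $\D(A)^{\leq -m-a-2}$. The cone of $f(P) \to FM$ then lies in $\D^{\leq -m-2}$. Hence $\tau^{\geq -m}FM \simeq \tau^{\geq -m}f(P)$, which lies in $\C$.
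\end{proof}

\begin{lemma} \label{tensorapprox}
Let $B$ be a semisimple quotient of $H^0(A)$, and let $Y \in \Mod_B(\D)$ be such that $\lvert Y \rvert \in \C$. For any $M \in \D^b(A)$, the module $G(M \otimes_A Y)$ is $\mathcal{G}$-approximable for the standard $t$-structure on $\D(A)$.
\end{lemma}

\begin{proof}
The functor $- \otimes_A B$ preserves perfect modules and is right $t$-exact. So by Lemma \ref{cells} the cohomology of $M \otimes_A B$ is bounded above and finitely generated in each degree. Since $B$ is semisimple,
\[
M \otimes_A B \simeq \bigoplus_{j \geq j_0} \Sigma^j V_j
\]
for some finitely generated projective $B$-modules $V_j$. By (M2),
\[
G(M \otimes_A Y) \simeq \bigoplus_{j \geq j_0} \Sigma^j G(V_j \otimes_B Y).
\]
Each $G(V_j \otimes_B Y)$ is a summand of a finite sum of copies of $g(\lvert Y \rvert)$. Thus it lies in $\mathcal{G} \cap \D(A)^{\leq b}$, where $b$ does not depend on $j$. The projection onto the summands with $j < n$ has target in $\mathcal{G}$ and fibre in $\D(A)^{\leq b-n}$.
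\end{proof}

\begin{theorem}[Truncating the Radical Filtration] \label{main}
Under Assumption \ref{setup}, let $K$ be an artinian bimodule which is perfect as a right module. If $M \in \D^b(A)$ and $M \otimes_A K \otimes_A T$ has bounded cohomology, then
\[
M \otimes_A K \otimes_A T \in \mathcal{G}.
\]
\end{theorem}

\begin{proof}
Let $B$ and $N$ be as in Lemma \ref{radfilt}. By (M3) we have $FK \in \thick(FN)$ in $\Mod_A(\D)$, where $FN$ is restricted from $\Mod_B(\D)$. Using Lemma \ref{modt}, set
\[
Y_m \coloneqq \tau^{\geq -m} FN \in \Mod_B(\D).
\]
Then $\lvert Y_m \rvert \simeq \tau^{\geq -m} F\lvert N \rvert$, and this lies in $\C$ by Lemma \ref{truncompact}.

We first apply Lemma \ref{approx} in $\Mod_A(\D)$. Let $\mathcal{S}$ be the thick subcategory generated by the restrictions of all the $Y_m$. It consists of bounded below objects. Restriction commutes with truncation, so the truncation triangles show that $FN$ is $\mathcal{S}$-approximable. Since $K$ is perfect as a right module, $\lvert FK \rvert = f(\lvert K \rvert)$ lies in $\C$. The $t$-structure on $\C$ is bounded, so $FK$ is bounded below. Therefore
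\[
FK \in \thick(Y_m \mid m \in \mathbb{Z}) \subseteq \Mod_A(\D).
\]

Now apply the exact functor $G(M \otimes_A -) \colon \Mod_A(\D) \to \D(A)$. By (M3) it sends $FK$ to $GF(M \otimes_A K)$, and so
\[
M \otimes_A K \otimes_A T \in \thick\big(G(M \otimes_A Y_m) \mid m \in \mathbb{Z}\big) \subseteq \D(A).
\]
The generators on the right are $\mathcal{G}$-approximable by Lemma \ref{tensorapprox}. The module on the left is bounded below by assumption. Applying Lemma \ref{approx} again, this time for the standard $t$-structure on $\D(A)$, shows that it lies in $\mathcal{G}$.
\end{proof}

\begin{remark}
It is essential to truncate in $\Mod_A(\D)$ and not in $\D$. For $K = A$, truncating in $\D$ only shows that the single object $f(A)$ is built from the $\lvert Y_m \rvert$. Keeping the left action is what lets us tensor with a module $M$ which is not yet known to be perfect.
\end{remark}

\section{Artinian Algebras and Global Dimension}

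For an artinian algebra we can take $K$ to be the diagonal bimodule.

\begin{theorem} \label{artinian}
Let $A$ be an artinian connective algebra, and let $\X$ be a triangulated subcategory with $\D^{\perf}(A) \subseteq \X \subseteq \D^b(A)$. If $\X$ admits a bounded $t$-structure then $\X = \D^b(A)$.
\end{theorem}

\begin{proof}
Take $\C = \X$ and let $f$ and $g$ be the inclusions. Then $T = A$, and $\mathcal{G} = \X$ by Proposition \ref{karoubi}. Theorem \ref{main} with $K = A$ states that every $M \in \D^b(A)$ lies in $\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introartin}]
Let $J$ be the radical of $A$. If $\D^{\perf}(A)$ admits a bounded $t$-structure then $A/J$ is perfect by Theorem \ref{artinian}. Every module has a finite filtration with semisimple factors, so $A$ has finite global dimension. Conversely, if the global dimension is finite then $\D^{\perf}(A) = \D^b(A)$, which carries the standard $t$-structure.
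\end{proof}

We note a consequence for stability conditions in the sense of \cite{Bri07}.

\begin{cor}
Let $A$ be a finite dimensional algebra. Then $\D^{\perf}(A)$ admits a stability condition if and only if $A$ has finite global dimension.
\end{cor}

\begin{proof}
A stability condition determines a bounded $t$-structure, so one direction follows from Theorem \ref{introartin}. Conversely the standard heart of $\D^b(A)$ has finite length and finitely many simples. Sending each simple to $\sqrt{-1}$ defines a stability condition.
\end{proof}

Theorem \ref{main} also gives obstructions for DGAs which are not connective.

\begin{cor}
Let $A$ be a finite dimensional $k$-algebra of infinite global dimension. Let $E$ be a DGA over $k$ satisfying one of the following.
\begin{enumerate}[label = (\roman*)]
\item There are maps of DGAs $A \to E \to A$ whose composite is the identity.
\item $E = A \otimes_k E'$, where $H^\ast(E')$ is non-zero and finite dimensional.
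\end{enumerate}
Then $\D^{\perf}(E)$ admits no bounded $t$-structure.
\end{cor}

\begin{proof}
Suppose it does, and take $\C = \D^{\perf}(E)$ and $f = - \otimes_A E$. In case (i) let $g = - \otimes_E A$, so that $M \otimes_A T \simeq M$. In case (ii) let $g$ be restriction to $A$, so that $M \otimes_A T \simeq M \otimes_k H^\ast(E')$. In both cases $\mathcal{G} \subseteq \D^{\perf}(A)$. For $M \in \D^b(A)$, the module $M \otimes_A T$ is bounded and has a shift of $M$ as a summand. So Theorem \ref{main} with $K = A$ implies that every such $M$ is perfect, a contradiction.
\end{proof}

The next two examples, both of a familiar kind, show the limits of Theorem \ref{artinian}.

\begin{ex} \label{coconnective}
Connectivity is needed, even for finite dimensional DGAs. Let $A = k[x]/x^2$ with $x$ in degree $1$ and zero differential. Its Koszul dual is $k[[t]]$ in degree $0$, and $\RHom_A(k,-)$ identifies $\thick(k)$ with $\D^{\perf}(k[[t]])$, see Section 6 of \cite{Goo24}. It sends $A$ to a shift of the residue field. So $\D^{\perf}(A)$ is equivalent to the category of complexes of $k[[t]]$-modules with finite length cohomology, which has a bounded $t$-structure. However $k$ is not a perfect $A$-module. What fails in our proof is Lemma \ref{cells}.
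\end{ex}

\begin{ex} \label{coherent}
The conclusion also fails for coherent rings. Take the path algebra of the quiver $0 \to 1 \to 2 \to \cdots$ modulo all paths of length two, and let $A$ be obtained by adjoining a unit. We compose paths so that the radical of $e_nA$ is the simple module $S_{n+1}$. Then $S_0$ is a finitely presented right module of infinite projective dimension, whereas the simple left module at the vertex $n$ has projective dimension $n$.

Given a matrix over $A$, there is an idempotent $e = e_0 + \dots + e_r$ such that all of its entries lie in $k + eAe$. The matrix then splits into a map between sums of copies of $eA$, and a scalar matrix acting on sums of copies of $(1-e)A$. The same holds on the left. So on either side its kernel and cokernel are sums of a finitely generated projective and a finite extension of vertex simples. Hence $A$ is coherent on both sides, and every finitely presented left module is perfect. So $\D^{\perf}(A^{op})$ carries the standard bounded $t$-structure. The duality $\RHom(-,A)$ transports it to a bounded $t$-structure on $\D^{\perf}(A)$, although $S_0$ is not perfect.
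\end{ex}

\section{The Noetherian Version}

For a Noether DGA the diagonal need not have a finite radical filtration. We replace it by the Koszul bimodules of Example \ref{koszul} and work one prime at a time.

\begin{lemma} \label{localise}
Let $A$ be a Noether DGA over $R$ and let $\fp \subseteq R$ be a prime.
\begin{enumerate}[label = (\roman*)]
\item For $M,N \in \D^b(A)$ the map
\[
\Hom_{\D(A)}(M,N)_\fp \longrightarrow \Hom_{\D(A_\fp)}(M_\fp,N_\fp)
\]
is an isomorphism.
\item Let $\X \subseteq \D^b(A)$ be a triangulated subcategory with a bounded $t$-structure. Then its essential image $\X_\fp \subseteq \D^b(A_\fp)$ is a thick subcategory with a bounded $t$-structure.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for $M = A$ and its shifts, and so for every perfect $M$. In general $N$ is bounded below. So neither side changes if we replace $M$ by a perfect module $P$ as in Lemma \ref{cells}, with $n$ large.

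By (i), every map in $\X_\fp$ is a unit of $R_\fp$ times the image of a map in $\X$. Hence $\X_\fp$ is closed under cones. The essential images of $\X^{\leq 0}$ and $\X^{\geq 1}$ are orthogonal by (i), and truncation triangles can be obtained by localising those of $\X$. This gives a bounded $t$-structure on $\X_\fp$. Thickness follows from Proposition \ref{karoubi}.
\end{proof}

\begin{theorem} \label{noether}
Let $A$ be a Noether DGA over $R$, and let $\X$ be a triangulated subcategory with $\D^{\perf}(A) \subseteq \X \subseteq \D^b(A)$. If $\X$ admits a bounded $t$-structure then $\X = \D^b(A)$.
\end{theorem}

\begin{proof}
Suppose not. Then some finitely generated $H^0(A)$-module $M$ does not lie in $\X$. Choose $M$ so that its annihilator $\fp \subseteq R$ is maximal among those of such modules. The ideal $\fp$ is proper, as $M \neq 0$, and it is prime. Indeed if $ab \in \fp$ with $a,b \notin \fp$, then $Ma$ and $M/Ma$ both have larger annihilators. They would then lie in $\X$, and so would $M$.

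By Lemma \ref{localise}, $\X_\fp$ is a thick subcategory with a bounded $t$-structure, and it contains $A_\fp$. So Assumption \ref{setup} holds for $A_\fp$ with $\C = \X_\fp$ and with $f$ and $g$ the inclusions. Let $K$ be the Koszul bimodule of the maximal ideal of $R_\fp$. Theorem \ref{main} shows that $M_\fp \otimes_{A_\fp} K \in \X_\fp$. By Equation (\ref{split}), $M_\fp \in \X_\fp$.

So $M_\fp \simeq W_\fp$ for some $W \in \X$. Clearing denominators with Lemma \ref{localise} (i), we find $z \in R \setminus \fp$ such that $z \colon M \to M$ factors through $W$. On the other hand the kernel and cokernel of $z$ on $M$ are annihilated by $\fp + (z)$, so the cone of $z$ lies in $\X$. Therefore $z$ is both zero and invertible on $M$ in the Verdier quotient $\D^b(A)/\X$. Since $\X$ is thick by Proposition \ref{karoubi}, this means $M \in \X$, a contradiction.
\end{proof}

Theorems \ref{artinian} and \ref{noether} together give Theorem \ref{introinter}. Taking $\X = \D^{\perf}(A)$ we deduce the following.

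\begin{cor}
Let $A$ be a Noether DGA. Then $\D^{\perf}(A)$ admits a bounded $t$-structure if and only if $\D^{\perf}(A) = \D^b(A)$.
\end{cor}

\section{An Application to Schemes}

Let $X$ be a noetherian scheme and let $\mathcal{A}$ be an $\mathcal{O}_X$-algebra which is coherent as a module. A complex of right $\mathcal{A}$-modules is perfect if it is locally quasi-isomorphic to a bounded complex of summands of finite free modules. For a closed subset $Z \subseteq X$ we write
\[
\D^{\perf}_Z(\mathcal{A}) \subseteq \D^b_Z(\mathcal{A})
\]
for the perfect complexes, and the complexes with bounded coherent cohomology, which are acyclic outside $Z$.

A $t$-structure on $\D^{\perf}_Z(\mathcal{A})$ need not be compatible with restriction to open subsets, so we cannot localise it as in Lemma \ref{localise}. Instead we use the freedom to choose the functors $f$ and $g$. The following contains Theorem \ref{introscheme}.

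\begin{theorem} \label{scheme}
The following are equivalent.
\begin{enumerate}[label = (\roman*)]
\item $\D^{\perf}_Z(\mathcal{A})$ admits a bounded $t$-structure.
\item $\mathcal{A}_x$ has finite global dimension for every $x \in Z$.
\item $\D^{\perf}_Z(\mathcal{A}) = \D^b_Z(\mathcal{A})$.
\end{enumerate}
\end{theorem}

\begin{proof}
A complex with bounded coherent cohomology whose stalk at $x$ is perfect is itself perfect near $x$. So (ii) implies (iii). The standard $t$-structure shows that (iii) implies (i).

Assume (i). Every $y \in Z$ specialises to a closed point $x \in Z$, and $\mathcal{A}_y$ is a central localisation of $\mathcal{A}_x$. So it is enough to prove (ii) for a closed point $x$. Choose an affine open neighbourhood $j \colon U = \Spec R \hookrightarrow X$ of $x$. Let $\fm \subseteq R$ be the maximal ideal corresponding to $x$ and set $A = \mathcal{A}(U)$. Sheafification $P \mapsto \widetilde{P}$ identifies $\D^{\perf}(A)$ with the perfect complexes of $\mathcal{A}|_U$-modules, and its inverse is $\mathrm{R}\Gamma(U,-)$.

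Let $K = K_\fm$ be the Koszul bimodule and let $P \in \D^{\perf}(A)$. Then $P \otimes_A K$ is perfect, and its cohomology is supported at $x$. So its extension by zero to $X$ is perfect on $U$ and acyclic on $X \setminus \{x\}$. As $x$ is closed these two open sets cover $X$. Hence there are exact functors
\begin{align*}
f \colon \D^{\perf}(A) &\longrightarrow \D^{\perf}_Z(\mathcal{A}), & f(P) &= j_!\big(\widetilde{P \otimes_A K}\big), \\
g \colon \D^{\perf}_Z(\mathcal{A}) &\longrightarrow \D^{\perf}(A), & g(E) &= \mathrm{R}\Gamma(U,E).
\end{align*}
They satisfy Assumption \ref{setup} with $T = K$ and $\mathcal{G} \subseteq \D^{\perf}(A)$.

Let $M$ be a finitely generated $A/\fm A$-module. By Equation (\ref{split}), $M \otimes_A K \otimes_A K$ is a finite sum of shifts of $M$, one of which is $M$. It is perfect by Theorem \ref{main}, and so $M$ is perfect. In particular the quotient of $\mathcal{A}_x$ by its radical has finite projective dimension. For a finite algebra over a noetherian local ring this number is the global dimension, as one sees by completing and using minimal resolutions.
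\end{proof}

\begin{remark}
The proof in \cite{Nee24} uses the theory of approximable triangulated categories. The proof in \cite{BCMPZ24} uses completions, and applies to triangulated categories with no enhancement. Our argument needs an enhancement in order to truncate bimodules. In exchange it needs no bound on the Krull dimension or the finitistic dimension, and no compact generator.
\end{remark}

\appendix

\section{t-Structures on Module Objects} \label{appendix}

Here we prove Lemma \ref{modt}. The result is well known to experts, and it is the only place where we use that the acting algebra is connective.

\begin{proof}[Proof of Lemma \ref{modt}]
Suppose the $t$-structure on $\D$ is generated by $\mathcal{U}$. By Proposition \ref{generated}, we can give $\Mod_A(\D)$ the $t$-structure generated by the free modules $A \otimes U$ with $U \in \mathcal{U}$. By (M1),
\[
\Hom(\Sigma^i A \otimes U, N) \cong \Hom(\Sigma^i U, \lvert N \rvert).
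\]
So $N$ lies in degrees $\geq 1$ if and only if $\lvert N \rvert$ does.

The underlying spectrum of $A$ is connective, so it is built from the sphere spectrum by colimits. Hence $\lvert A \otimes U \rvert \in \D^{\leq 0}$ for $U \in \mathcal{U}$. Since $\lvert - \rvert$ preserves colimits and extensions, it sends every object in degrees $\leq 0$ into $\D^{\leq 0}$. Thus $\lvert - \rvert$ is $t$-exact, and it commutes with truncation.

If $\lvert N \rvert \in \D^{\leq 0}$ then $\lvert \tau^{\geq 1} N \rvert \simeq \tau^{\geq 1}\lvert N \rvert \simeq 0$. As $\lvert - \rvert$ is conservative, $N$ lies in degrees $\leq 0$. Finally restriction does not change underlying objects, so it is $t$-exact too.
\end{proof}

\end{document}
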